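# Lattice Gauge Theories with Dynamical Fermions in a Quantum Simulator of Spinless Bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose–Hubbard simulators of gauge theories beyond one spatial dimension have been limited to Abelian models with bosonic matter. Here, we show that one species of spinless bosons, with static tunneling and on-site repulsion, can simulate gauge theories with fermionic matter in any dimension. Each vertex is a short chain of hard-core bosons, whose Jordan–Wigner modes supply the Fermi statistics. For the 2+1D spin-1/2 U(1) quantum link model we give an explicit superlattice with six sites per vertex and one weak bond per link. The gauge coupling arises at first order in that bond. Longer chains realize every finite truncation of U(N) and even-N SU(N) gauge theory with staggered quarks, also at first order. A tunable plaquette term can be added at higher order. In all cases we prove error bounds for local observables that do not depend on the volume.

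***Introduction.—*** Gauge theories govern the interactions of elementary particles, and the electrons and quarks they describe are fermions. Their real-time dynamics beyond one spatial dimension is largely out of reach of classical methods, which makes them a central target for quantum simulation.

Single-species Bose–Hubbard models have proved a scalable route. Following a 1+1D experiment [1], Osborne *et al.* [2] mapped the 2+1D spin-1/2 U(1) quantum link model (QLM) onto a tilted Lieb superlattice. The scheme has since been extended to 3+1D [3] and, using dipolar interactions, to spin 1 [4]. A related monomer–dimer model has been realized experimentally [5]. All these higher-dimensional simulators are Abelian, have hard-core *bosonic* matter, and lack an independent plaquette term. The statistics is not a detail, since numerical work finds different phase diagrams for bosons and fermions at small mass [6]. Analog proposals with fermionic matter have relied on fermionic atoms with several internal states or on mixtures [7–9]. A tunable plaquette term has been implemented digitally on a 5×4 lattice [10].

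Here, we remove these three restrictions while keeping a single species of spinless bosons, and we replace numerical benchmarks by proofs. The main observation is that tunneling out of an *interior* site of a hard-core chain acts as an exact product of several fermion operators. The chain spectra then select the product that the gauge theory needs.

We build on several known ideas: fermionic rishons [11], the local elimination of fermionic matter [12,13], Klein factors at junctions of spin chains [14], gauge protection by single-body energies [15,16], and the generation of plaquettes by virtual loops [8]. XY models are known to be universal simulators through layers of perturbative gadgets [17], and gadgets of bounded strength have been analyzed in Refs. [18,19]. Our first two theorems need no such gadgets.

***Model and mapping.—*** We consider the Kogut–Susskind Hamiltonian [20] on a $d$-dimensional torus, $d\ge2$,

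$$
\begin{aligned}
H_{\rm LGT}={}&-\kappa\sum_{\ell}\zeta_\ell\big(\psi_{\mathbf r}^\dagger\,\mathcal U_\ell\,\psi_{\mathbf r'}+{\rm H.c.}\big)+m\sum_{\mathbf r}(-1)^{\mathbf r}\psi^\dagger_{\mathbf r}\psi_{\mathbf r}\\
&+\frac{g^2}{2}\sum_\ell E_\ell^2-\Lambda\sum_\square\big({\rm Tr}\,\mathcal U_\square+{\rm H.c.}\big).
\end{aligned}\tag{1}
$$

The link $\ell$ runs from $\mathbf r$ to $\mathbf r'=\mathbf r+\mathbf e_\nu$, the $\psi_{\mathbf r}$ are fermions in the fundamental representation, and $\zeta_\ell=(-1)^{r_1+\dots+r_{\nu-1}}$. The gauge group is U(N), or SU(N) with $N$ even, and the links are truncated to any finite set of representations. We also include the spin-$S$ U(1) QLM, in which $\mathcal U=s^+$ and $E=s^z$. For U(1), physical states are annihilated by

$$
G_{\mathbf r}=\psi^\dagger_{\mathbf r}\psi_{\mathbf r}-q_{\mathbf r}-\sum_\nu\big(E_{\mathbf r,\nu}-E_{\mathbf r-\mathbf e_\nu,\nu}\big),\qquad q_{\mathbf r}=\frac{1-(-1)^{\mathbf r}}{2}.\tag{2}
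$$

The model of Ref. [2] is the case $d=2$, $S=1/2$, $\Lambda=0$, with hard-core bosons in place of the fermions.

The simulator is the Bose–Hubbard model (BHM)

$$
H_{\rm BHM}=\sum_{\langle ij\rangle}t_{ij}\big(b_i^\dagger b_j+{\rm H.c.}\big)+\sum_i\Big[\mu_in_i+\frac U2n_i(n_i-1)\Big],\tag{3}
$$

with real, static, spatially periodic parameters. We take $U\to\infty$ and return to finite $U$ below. Each vertex carries an open chain of sites, and neighboring chains are joined by weak bonds.

On one chain, the operators $c_i=b_i\prod_{j<i}(1-2n_j)$ are free fermions. Denote their eigenmodes by $\gamma_k$, the mode energies by $\varepsilon_k$, and the mode amplitudes on the first site by $u_k$. Any distinct $\varepsilon_k$ and any positive $u_k$ with $\sum_k u_k^2=1$ are produced by a unique chain with positive tunnelings $t_1,t_2,\dots$ [21]. Its mode functions are $\phi_k(i)=u_kp_{i-1}(\varepsilon_k)$, where the $p_i$ are the orthonormal polynomials of the measure $\sum_ku_k^2\delta_{\varepsilon_k}$. In particular, $p_1(\varepsilon)=(\varepsilon-\mu_1)/t_1$.

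The boson operator on the second site is $b_2=c_2-2c_1^\dagger c_1c_2$. For distinct modes $k,p,q$ it therefore contains the term

$$
\frac{2u_ku_pu_q(\varepsilon_p-\varepsilon_q)}{t_1}\,\gamma_k^\dagger\gamma_p\gamma_q .\tag{4}
$$

The coefficient is exact and does not depend on the occupation of any other mode.

For the spin-1/2 QLM we use $2d+2$ modes per vertex, with equal $u_k$. There is one mode $f_{\mathbf r,\ell}$ for each adjacent link, and a pair $a_{\mathbf r},a'_{\mathbf r}$ for the matter. The pair is full when the vertex is occupied and empty otherwise. Exactly one of the two modes of a link is occupied, and $E_\ell=+1/2$ when it is the one at $\mathbf r'$. We choose the energies

$$
\varepsilon_{f}=\Omega_{\mathbf r}+x_\ell,\qquad \varepsilon_{a},\varepsilon_{a'}=\tfrac12\Omega_{\mathbf r}\pm4d,\qquad \Omega_{\mathbf r}=24d\,(-1)^{\mathbf r},\tag{5}
$$

$$
x_\ell=\Big[\Big(r_\nu+2\sum_{\rho\ne\nu}r_\rho\Big)\bmod 4\Big]+4(\nu-1)-\frac{4d-1}{2}.\tag{6}
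$$

A bond $J_\ell$ joins the second sites of the two chains at the ends of $\ell$. Its only resonant part is

$$
J_\ell M_{\mathbf r}M_{\mathbf r'}\big(X_{\mathbf r,\ell}^\dagger X_{\mathbf r',\ell}+{\rm H.c.}\big),\qquad X_{\mathbf r,\ell}=f^\dagger_{\mathbf r,\ell}\,a_{\mathbf r}a'_{\mathbf r},\tag{7}
$$

where $M_{\mathbf r}=16d\,(2d+2)^{-3/2}/t_{1,\mathbf r}$. Every other process is detuned by at least 1.

Equation (7) is exactly the fermionic hopping term of Eq. (1); see the Supplemental Material (SM). To see where the statistics comes from, let $T_i$ move matter onto a vertex from its $i$th neighbor. Fermions obey $T_1T_2^\dagger T_3=-T_3T_2^\dagger T_1$, whereas hard-core bosons give a plus sign [22]. No choice of tunneling phases changes this sign. In Eq. (7) the minus sign arises because the modes $f_{\mathbf r,\ell}$ of one chain anticommute.

To run the gauge theory at a small rate $\lambda$, we set $J_\ell=-\lambda\kappa\zeta_\ell/(M_{\mathbf r}M_{\mathbf r'})$ and shift $\varepsilon_a$ and $\varepsilon_{a'}$ by $\lambda m(-1)^{\mathbf r}/2$ each.

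***Experimental setup.—*** In 2+1D the lattice is a square array of six-site columns, coupled only through their second sites. It needs no internal states, site-dependent interactions, dipolar forces, tilt or drive.

A state of definite fluxes and charges is a product of one Slater determinant per chain. It can be prepared by loading atoms into decoupled sites of distinct energies and slowly turning on the tunneling within each chain. The single-particle spectrum stays nondegenerate and the fermions are free, so the mode occupations follow adiabatically. Reversing the ramp reads out every flux and charge in one image.

The scheme asks more of the hardware than that of Ref. [2]. Potentials and tunnelings must be set individually within the unit cell. For $d=2$, Eqs. (5)–(7) give $t_1\approx12$ and $\lambda|\kappa|\approx0.03|J_\ell|$. As a rough estimate, shifts of order $t_1^2/U$ must stay below $\lambda|\kappa|$. For $|J_\ell|\lesssim1$ this requires $U$ to be at least several hundred times $t_1$. We do not claim that present optical lattices reach this regime with adequate coherence.

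***Analytic benchmarks.—*** We say that the BHM *simulates* $H_{\rm LGT}$ at rate $\lambda$ with error $\eta$ if the following holds. Physical states are encoded isometrically, gauge-invariant local observables are encoded as local observables, and

$$
\big|\langle O\rangle_{\rm BHM}(\tau/\lambda)-\langle O\rangle_{\rm LGT}(\tau)\big|\le C_O\,\eta\,(1+\tau)^{d+1}\tag{8}
$$

for every such $O$, every physical initial state and all $\tau\ge0$. The constant $C_O$ must be independent of the volume and of $\eta$.

In the following theorems the gauge-theory couplings are fixed and $\eta$ is sufficiently small. The sides of the torus are multiples of the superlattice period. The graph of the BHM does not depend on $\eta$, and all $t_{ij}$ and $\mu_i$ stay bounded.

**Theorem 1.** *The hard-core BHM defined by Eqs. (5)–(7), with $2d+2$ sites per vertex and one weak bond per link, simulates the spin-1/2 U(1) QLM with staggered fermions and $\Lambda=0$, with $\lambda=\eta$.*

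**Theorem 2.** *For every gauge group and truncation listed above, and $\Lambda=0$, there is a hard-core BHM with one finite chain per vertex that simulates $H_{\rm LGT}$ with $\lambda=\eta$. Its weak bonds are of order $\lambda$.*

**Theorem 3.** *For every such group and truncation, and every real $\Lambda$, there is a hard-core BHM with one finite chain per vertex that simulates $H_{\rm LGT}$ with $\lambda=\eta^{4d+9}$.*

In Theorems 1 and 2, the probability of violating any given local constraint, including Gauss's law, is at most $C\lambda^2(1+\tau)^{2d+2}$.

The theorems extend to finite repulsion, with no cutoff on the occupations, for lattice-averaged observables such as the chiral condensate and the mean flux. The additional error at time $t$ is at most $C(1+t)^{d+2}U^{-1/2}$ for $U\ge1$, again independently of the volume. All proofs are given in the SM.

***Outlook.—*** We have shown that fermionic matter, non-Abelian gauge groups and plaquette terms are all within the reach of a static model of spinless bosons. Theorem 1 provides a compact design in both 2+1D and 3+1D. It applies in particular at small mass, where Ref. [6] finds that bosons cannot stand in for fermions.

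Theorems 2 and 3 are results of principle. Their unit cells are large, and the exponent in Theorem 3 has not been optimized. Compact designs for SU(2), and lower-order routes to the plaquette, are natural next steps. SU(3) is not covered, because its baryons are gauge-invariant fermions and eliminating them requires an auxiliary $\mathbb Z_2$ gauge field [12].

---

# Supplemental Material

## I. Stability of local observables

Constants $C,c>0$ never depend on the volume or on the small parameters. An operator is *local of size $s$* if it is a sum, over vertices, of terms of bounded range and norm at most $Cs$. A Hamiltonian is *nonspreading* if its evolution enlarges supports by at most a fixed distance at all times. We write $O_H(t)=e^{iHt}Oe^{-iHt}$.

We use the Lieb–Robinson bound in the following form [23]. Let a time-dependent Hamiltonian be local of size $s(t)$, apart from arbitrary on-site terms. Then, for $O$ and $O'$ of bounded support,

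$$
\|[O(t),O']\|\le C\|O\|\,\|O'\|\min\Big\{1,\ e^{C\int_0^t s-c\,{\rm dist}(O,O')}\Big\}.\tag{S1}
$$

Likewise, restricting the Hamiltonian to a ball of radius $R$ around $O$ changes $O(t)$ by at most $C\|O\|e^{C\int_0^ts-cR}$.

The following lemma is a finite-order version of the argument of Ref. [16].

**Lemma.** *Suppose that*

$$
e^{\mathcal S}He^{-\mathcal S}=H'+R,\qquad H'=H_c+\lambda Y,\qquad R=R'+\int_0^1e^{\theta\mathcal S}R_\theta e^{-\theta\mathcal S}d\theta .
$$

*Here $\mathcal S$ is anti-Hermitian and local of size $\sigma\le1$, $H_c$ is nonspreading, $Y$ is local of size 1, and $R'$ and $R_\theta$ are local of size $\rho$. Then, for local $O$,*

$$
\|O_H(t)-O_{H'}(t)\|\le C(\sigma+\rho t)(1+\lambda t)^d.\tag{S2}
$$

*Proof.* In the interaction picture of $H_c$, the term $\lambda Y$ is local of size $\lambda$. So $e^{-\theta\mathcal S}O_{H'}(t)e^{\theta\mathcal S}$ is obtained from an operator of bounded support by a local evolution of integrated size $C(1+\lambda t)$. Summing Eq. (S1) over positions, its commutator with any local operator of size $s$ has norm at most $Cs(1+\lambda t)^d$.

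We now start from $O_H(t)=e^{-\mathcal S}\big(e^{\mathcal S}Oe^{-\mathcal S}\big)_{H'+R}(t)\,e^{\mathcal S}$ and make three replacements.

1. Dropping the inner conjugation costs at most $\|[\mathcal S,O]\|\le C\sigma$.
2. Dropping $R$ costs at most $\int_0^t\|[R,O_{H'}(t')]\|dt'\le C\rho t(1+\lambda t)^d$, by Duhamel's formula.
3. Dropping the outer conjugation costs at most $\|[\mathcal S,O_{H'}(t)]\|\le C\sigma(1+\lambda t)^d$. ∎

We first apply this at first order. Let $H=H_0+V$, where $H_0=\sum\varepsilon_k\gamma_k^\dagger\gamma_k$ uses the unshifted mode energies. The operator $V$ contains the weak bonds and the energy shifts, and is local of size $\lambda$.

Split each term of $V$ into components with $[H_0,V_\omega]=\omega V_\omega$. By periodicity only finitely many $\omega$ occur, so the nonzero ones are bounded away from zero. Let $V_{\rm res}$ be the sum of the components with $\omega=0$, and set $\mathcal S=\sum_{\omega\ne0}V_\omega/\omega$. Then $[\mathcal S,H_0]=V_{\rm res}-V$, and Taylor's formula gives the hypothesis of the Lemma with

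$$
R'=0,\qquad R_\theta=[\mathcal S,V]+(1-\theta)[\mathcal S,V_{\rm res}-V].
$$

Thus $\sigma=\lambda$ and $\rho=\lambda^2$, and

$$
\|O_H(t)-O_{H_0+V_{\rm res}}(t)\|\le C\lambda(1+\lambda t)^{d+1}.\tag{S3}
$$

To prove Theorems 1 and 2, it remains to find an invariant subspace, the *code space*, on which $H_0+V_{\rm res}$ equals $\lambda H_{\rm LGT}$ up to a constant.

The bound on constraint violations then follows as well. Let $\Pi$ project onto a local violation and let $\psi$ be a physical state. Then $\Pi_{H_0+V_{\rm res}}(t)\psi=0$, so the probability $\|\Pi_H(t)\psi\|^2$ is at most the square of the right side of Eq. (S3).

## II. Mapping of the spin-1/2 quantum link model

**Resonances.** The labels (6) satisfy $|x_\ell|<2d$. Different directions have different labels, and distinct labels differ by at least 1. Modulo 4, the two links in direction $\nu$ at $\mathbf r$ carry consecutive values $y-1,y$. Those at $\mathbf r+\mathbf e_\nu$ carry $y,y+1$. Those at $\mathbf r+\mathbf e_\rho$, with $\rho\ne\nu$, carry $y+1,y+2$. Hence two neighboring vertices share only the label of the link that joins them.

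Each component of $b_2$ either empties one mode, or empties two modes and fills a third. Let $w$ be the energy it removes from the chain. A process on a bond is resonant exactly when $w$ is the same at both ends.

Multiplied by $(-1)^{\mathbf r}$, the pair modes have energies $8d$ and $16d$, and the link modes have energies in $(22d,26d)$. There are three cases.

- If one mode is emptied, then $(-1)^{\mathbf r}w\ge8d$.
- If two modes are emptied, and one of them is a link mode, then $(-1)^{\mathbf r}w>22d+8d-26d=4d$.
- If both pair modes are emptied, the component is $M_{\mathbf r}X_{\mathbf r,\ell}$ by Eq. (4), and $w=-x_\ell$.

The sign $(-1)^{\mathbf r}$ is opposite at the two ends of a bond. A process involving either of the first two cases is therefore detuned by more than $2d$. In the third case the labels must agree, which singles out the joining link. This proves Eq. (7) and the stated detuning.

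**Code space.** We impose three conditions:

- $a_{\mathbf r}$ and $a'_{\mathbf r}$ have a common occupation $n_{\mathbf r}$.
- Each link has exactly one occupied mode.
- $\nu_{\mathbf r}:=n_{\mathbf r}+N^f_{\mathbf r}=d+q_{\mathbf r}$, where $N^f_{\mathbf r}=\sum_\ell f^\dagger_{\mathbf r,\ell}f_{\mathbf r,\ell}$.

The third condition is Gauss's law, since Eq. (2) becomes $G_{\mathbf r}=\nu_{\mathbf r}-d-q_{\mathbf r}$. Equation (7) preserves all three. On this space $H_0=\sum_{\mathbf r}\Omega_{\mathbf r}\nu_{\mathbf r}+\sum_\ell x_\ell$ is constant, and the energy shifts give $\lambda$ times the mass term.

**Fermi statistics.** In the gauge theory, write $s^+_\ell=\chi^\dagger_{\mathbf r',\ell}\chi_{\mathbf r,\ell}$ with one fermionic rishon per link [11]. All $\chi$ and $\psi$ anticommute across the whole lattice. Then

$$
\psi_{\mathbf r}^\dagger s^+_\ell\psi_{\mathbf r'}=-\big(\chi^\dagger_{\mathbf r,\ell}\psi_{\mathbf r}\big)^\dagger\big(\chi^\dagger_{\mathbf r',\ell}\psi_{\mathbf r'}\big).\tag{S4}
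$$

Order the fermions vertex by vertex, with $\psi_{\mathbf r}$ last at each vertex, and identify the occupation basis with that of the chains. Each bracket in Eq. (S4) is even and belongs to one vertex, so it carries no string on other vertices. Within the vertex,

$$
\chi^\dagger_{\mathbf r,\ell}\psi_{\mathbf r}=f^\dagger_{\mathbf r,\ell}(-1)^{N^f_{\mathbf r}}a_{\mathbf r}a'_{\mathbf r}=(-1)^{\nu_{\mathbf r}-1}X_{\mathbf r,\ell},
$$

because the operator acts only on states with $n_{\mathbf r}=1$. Since $\nu_{\mathbf r}+\nu_{\mathbf r'}=2d+1$, Eq. (S4) equals $X^\dagger_{\mathbf r,\ell}X_{\mathbf r',\ell}$.

Any gauge-invariant local operator conserves each $\nu_{\mathbf r}$. It is therefore a sum of products of even single-vertex operators, and it remains local in the simulator. The electric term is constant for $S=1/2$. With Eq. (S3), this proves Theorem 1. ∎

## III. Mapping of general gauge theories

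### A. Reduction to qudits

We recall the elimination of fermions of Refs. [12,13]. The link space is $\bigoplus_jV_j\otimes V_j^*$, where $j$ runs over the retained representations. The link operator factorizes into real Clebsch–Gordan coefficients [24]:

$$
\mathcal U^{ab}=\sum_{j,j'}\mathcal L^a_{j'j}\otimes\mathcal R^b_{j'j}.
$$

Assign each half-link to its vertex, subject to the constraint that the two halves carry the same $j$.

The group element $-1$ acts on $V_j$ by a sign, and this sign is opposite for $j$ and $j'$. For the spin-$S$ QLM we use the sign $(-1)^{E+S}$ instead. Treat half-link states of negative sign as fermionic. Every allowed link state is then even, while $\mathcal L$ and $\mathcal R$ are odd. The graded product of $\mathcal L$ and $\mathcal R$ differs from the ordinary one by a sign that depends only on $j$, which we absorb into $\mathcal L$.

Gauss's law fixes the total fermion parity of each vertex. The hopping term is a sum of products $(\psi^\dagger\mathcal L)(\mathcal R\psi)$. The plaquette is a signed sum of products of four corner operators $\mathcal R\mathcal L$. Each factor is even, gauge invariant and supported on one vertex, so factors at different vertices commute.

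Take the solutions of Gauss's law at one vertex as a qudit, with the quark number $n_{\mathbf r}$ as its *charge*. They have a real basis, because the raising and lowering generators are real. Then $H_{\rm LGT}$ is the restriction of

$$
H_Q=\sum_{\mathbf r}h_{\mathbf r}+\sum_\ell\big(T_\ell+T_\ell^\dagger\big)+\sum_{\square,s}\big(C_4C_3C_2C_1+{\rm H.c.}\big)\tag{S5}
$$

to the invariant subspace in which the half-links match. Here $h_{\mathbf r}$ and the corner operators $C_j=C_j^{\square,s}$ act on one qudit and conserve its charge. The operator $T_\ell$ acts on two neighbors and transfers one unit of charge between them. The index $s$ runs over a finite set, and the last sum is absent when $\Lambda=0$. Gauge-invariant local operators remain local, as in Sec. II.

Theorem 2 is now a consequence of the following statement.

**Proposition.** *Let $H_Q$ be a real periodic Hamiltonian of the form (S5), without the last sum. Let its qudits have dimension at most $D$ and charges in $\{0,\dots,n_{\max}\}$. Then a hard-core BHM with one finite chain per vertex simulates $H_Q$ with $\lambda=\eta$. The constant in Eq. (8) depends only on $O$, $d$, $D$, $n_{\max}$, the period, and a bound on the norms of the terms.*

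### B. Proof of the Proposition

**Encoding.** Let $|\alpha\rangle$ be a joint eigenbasis of $h_{\mathbf r}$ and $n_{\mathbf r}$, with eigenvalues $h_\alpha$ and $n_\alpha$. Assign to $\alpha$ a block $A_\alpha$ of $n_{\max}+2+n_\alpha$ modes, with different blocks disjoint. Encode $|\alpha\rangle$ by filling this block and leaving all other modes empty.

Choose block energies $\varepsilon_k\in(3,5)$ with $\sum_{k\in A_\alpha}(\varepsilon_k-4)=0$. Add $K$ spare modes, whose number and energies are fixed below. Apart from the sum rules, all energies are generic, and they are chosen independently at inequivalent vertices. We take the period even, so that neighbors are inequivalent.

Finally, lower all site potentials by 4. This changes no eigenvector, and it makes $H_0$ vanish on the code space.

**Resonances.** By genericity, a set of occupied modes on two neighboring chains has zero energy only if it is a union of blocks. One tunneling event applied to a code state leaves between $n_{\max}+1$ and $2n_{\max}+3$ particles on each chain. This is more than zero and less than the size of any two blocks together. A resonant final state therefore has exactly one full block per chain.

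Thus $V_{\rm res}$ preserves the code space. It acts there as $PVP$, where $P$ is the projector onto the code space.

**Form factors.** We claim that the chain can be chosen so that the vectors

$$
\big(\langle\alpha|b_j|\beta\rangle\big)_{j=1,\dots,K},\qquad n_\beta=n_\alpha+1,\tag{S6}
$$

are linearly independent.

The string $\prod_{i<j}(1-2n_i)$ is the second quantization of a reflection. Between distinct modes, this reflection has matrix elements $-2\sum_{i<j}\phi_k(i)\phi_q(i)$. Since the blocks are disjoint,

$$
\langle\alpha|b_j|\beta\rangle=\pm m_j^{\alpha\beta}\prod_{k\in A_\alpha\cup A_\beta}u_k,\qquad
m_j^{\alpha\beta}=\det\begin{pmatrix}-2\sum_{i<j}p_{i-1}(\varepsilon_k)\,p_{i-1}(\varepsilon_q)\\[2pt] p_{j-1}(\varepsilon_q)\end{pmatrix}.\tag{S7}
$$

The columns are labeled by $q\in A_\beta$, and the upper rows by $k\in A_\alpha$. There is one further bottom row. The overall sign does not depend on $j$.

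First evaluate $m_j^{\alpha\beta}$ with the polynomials of a uniform chain with $t_i=1$ and $\mu_i=0$. These are

$$
p_{i-1}(\varepsilon)=\frac{z^i-z^{-i}}{z-z^{-1}},\qquad \varepsilon=z+z^{-1},\quad z>1 .
$$

Set $Z_\alpha=\prod_{k\in A_\alpha}z_k$. Summing the geometric series gives

$$
\lim_{j\to\infty}\frac{m_j^{\alpha\beta}}{(Z_\alpha Z_\beta)^{j}}={\rm const}\times\det\begin{pmatrix}(1-z_kz_q)^{-1}\\ 1\end{pmatrix},\tag{S8}
$$

with a nonzero constant. This is the Cauchy determinant $\det[(1-xz_q)^{-1}]$, with $x$ running over the $z_k$ and $0$. It does not vanish, because the mode energies are distinct.

The function $\ln z={\rm arccosh}(\varepsilon/2)$ is strictly concave, so $Z_\alpha$ is not fixed by the sum rule of its block. For generic energies the products $Z_\alpha Z_\beta$ are therefore distinct for distinct pairs. The sequences $m^{\alpha\beta}_j$ then have distinct growth rates and are linearly independent.

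By the Christoffel–Darboux formula, each sequence is a combination of at most $2^{|A_\alpha|+|A_\beta|}\le16^{n_{\max}+1}$ geometric sequences. A nonzero combination of $K$ geometric sequences cannot vanish at $K$ consecutive points. So the first $K=16^{n_{\max}+1}D^2$ entries are already independent.

To obtain an actual chain, place the $K$ spare modes at generic energies close to the eigenvalues of the uniform $K$-site chain. Give them $1-\delta$ times the weights $u_k^2$ of that chain, and spread the remaining weight $\delta$ over the block modes. As $\delta$ and the displacements tend to zero, $p_0,\dots,p_{K-1}$ tend to the uniform polynomials. Linear independence is an open condition, so it holds for some small fixed $\delta$ and displacements. The factors $u_k$ in Eq. (S7) are nonzero, which proves the claim.

**Couplings.** Shift one mode of each block by $\lambda h_\alpha$. For small $\lambda$ the vectors (S6) remain independent, and their dual vectors remain bounded. Hence, for each pair with $n_\beta=n_\alpha+1$, there is a real combination $B_{\alpha\beta}=\sum_{j\le K}y_jb_j$ with $PB_{\alpha\beta}P=|\alpha\rangle\langle\beta|$.

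Expand $\lambda T_\ell$ in products of matrix units, and replace each unit by the corresponding $B$ or $B^\dagger$. The result is a sum of ordinary tunneling terms of order $\lambda$ between the two chains. It satisfies $PVP=\lambda H_Q$, and Eq. (S3) completes the proof. The unshifted chains depend only on the charges, which gives the stated uniformity. ∎

## IV. Plaquette term and undesired processes in fourth-order perturbation theory

We construct a qudit Hamiltonian that satisfies the hypotheses of the Proposition and whose slow dynamics is the full $H_Q$. The construction adapts the loop method of Ref. [8].

**Tokens.** For each term $C_4C_3C_2C_1$, add a qubit at each of its four corners, which we call a *flag*. An occupied flag counts toward the charge of its vertex. One token initially rests on flag $4\equiv0$, which has energy zero. Flags $1,2,3$ have energies $\Delta_1,\Delta_2,\Delta_3>0$. The token hops by

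$$
F_j=\tilde C_j\,\sigma_j^+\sigma_{j-1}^-,\qquad \tilde C_j=C_j\ \ (j=1,2,3),\qquad \tilde C_4=-\Delta_1\Delta_2\Delta_3\,C_4 .
$$

For each link, add a second kind of token with two flags, one at each end. It rests at energy zero and can hop to energy $\Delta_\ell>0$ by $F_\ell=W_\ell\,\sigma^+\sigma^-$. The operator $W_\ell$ acts on the two qudits of the link and is fixed below.

All detunings repeat with a fixed period larger than the diameter of any connected product of four terms. Within one period they are rationally independent.

Let $H_\Delta$ be the sum of the flag energies, and let $H_Q^{0}$ be Eq. (S5) without its last sum. Define

$$
\begin{aligned}
H_{\rm tok}={}&H_\Delta+\eta\sum_{\square,s,j}\big(F_j+F_j^\dagger\big)+\eta^2\sum_{\square,s}\Big(\frac{\tilde C_1^\dagger\tilde C_1}{\Delta_1}+\frac{\tilde C_4\tilde C_4^\dagger}{\Delta_3}\Big)\\
&+\eta^2\sum_\ell\big(F_\ell+F_\ell^\dagger\big)+\eta^4H_Q^0 .
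\end{aligned}\tag{S9}
$$

**Normal form.** Take $\mathcal S=\sum_{k=1}^4\eta^k\mathcal S_k$. At each order, choose $\mathcal S_k$ to remove the components that do not commute with $H_\Delta$, as in Sec. I. This gives

$$
e^{\mathcal S}H_{\rm tok}e^{-\mathcal S}=H_\Delta+\sum_{k=1}^4\eta^kY_k+R .
$$

Each $Y_k$ is a combination of nested commutators of the terms in Eq. (S9). By Taylor's formula, $R$ has the form required by the Lemma with $\rho=\eta^5$.

By rational independence, a term of $Y_k$ must restore every flag. Each token therefore either retraces its hops or completes its loop. Both require an even number of hops, so $Y_1=Y_3=0$.

The operator $Y_2$ consists of the on-site term of order $\eta^2$ in Eq. (S9) and multiples of $[F_j,F_j^\dagger]$. Each of these acts on one of the original qudits and is diagonal in the flags. Grouped by qudit, they commute with one another and with $H_\Delta$. Hence $H_c=H_\Delta+\eta^2Y_2$ is nonspreading.

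When all tokens are at rest, the second-order shift of each plaquette token is $-\tilde C_1^\dagger\tilde C_1/\Delta_1-\tilde C_4\tilde C_4^\dagger/\Delta_3$. The on-site term cancels it exactly, so $H_c$ vanishes on this subspace.

**Fourth order.** On the same subspace, $Y_4$ has four contributions.

1. The term $H_Q^0$.
2. Complete loops. Only one ordering of the four hops acts on a resting token, so each loop gives $-F_4F_3F_2F_1/(\Delta_1\Delta_2\Delta_3)=C_4C_3C_2C_1$, plus its adjoint.
3. Retraced hops of plaquette tokens, possibly combined with the on-site term.
4. Retraced hops of link tokens, which give $-W_\ell^\dagger W_\ell/\Delta_\ell$.

The third contribution is undesired. A nested commutator vanishes unless its factors are connected through shared qudits or flags, and $F_j$ acts on only one of the original qudits. If two tokens take part, or one token and the on-site term, they must therefore act on the same qudit. If one token makes two different hops, these are consecutive and act on neighboring qudits.

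The third contribution is thus a sum $\sum_\ell h'_\ell$ of real Hermitian operators on pairs of neighboring qudits. Each $h'_\ell$ conserves both charges, and none depends on the $W_\ell$. We may therefore choose

$$
W_\ell=\big[\Delta_\ell\big(h'_\ell+\|h'_\ell\|\big)\big]^{1/2}.
$$

The fourth contribution then cancels the third up to a constant, and $Y_4=H_Q+{\rm const}$.

**Error.** Apply the Lemma with $\sigma=\eta$, $\rho=\eta^5$ and rate $\eta^4$. It shows that $H_{\rm tok}$ at time $\tau/\eta^4$ reproduces $H_Q$ at time $\tau$, with error $C\eta(1+\tau)^{d+1}$.

Since $W_\ell$ conserves both charges, every term of $H_{\rm tok}$ is either on-site and charge conserving, or transfers one unit of charge across a link. Its terms are bounded uniformly in $\eta$. We can therefore apply the Proposition at rate $\epsilon=\eta^{4d+5}$. This adds an error

$$
C\epsilon\,(1+\tau/\eta^4)^{d+1}\le C\eta(1+\tau)^{d+1}.
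$$

The overall rate is $\lambda=\epsilon\eta^4=\eta^{4d+9}$, which proves Theorem 3. ∎

## V. Finite on-site interaction

Let $\psi(t)$ evolve under Eq. (3) with $1\le U<\infty$, starting from a hard-core state. Extend the Hermitian local observable $O$ by zero to states with two or more bosons on some site of its support. We bound the error in the average of $O$ over superlattice translations.

Let $\tilde H$ be Eq. (3) with each $b_i$ in the tunneling terms replaced by $|0\rangle\langle1|_i$. It agrees with the hard-core model on hard-core states. It has bounded tunneling terms, and it commutes with every projector onto $n_i\ge2$.

Restricting $\tilde H$ to growing balls and taking differences gives $O_{\tilde H}(t)=\sum_RO_R$. Each $O_R$ is supported within distance $R$ of $O$ and commutes with these projectors. By the Lieb–Robinson bound,

$$
\sum_R(1+R)^d\|O_R\|\le C(1+t)^{d+1}.
$$

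Write $H_{\rm BHM}-\tilde H=\sum v$ as a sum over bonds. For a bond $ij$, let $Q$ project onto states with $n_i\ge2$ or $n_j\ge2$, and set $\mathcal D=n_i(n_i-1)+n_j(n_j-1)$. Then

$$
(1-Q)\,v\,(1-Q)=0,\qquad Q\le\mathcal D/2,\qquad v^2\le C(1+\mathcal D).
$$

Splitting $O_R=O_RQ+(1-Q)O_R$ gives

$$
|\langle[v,O_R]\rangle|\le2\|O_R\|\big(\|v\psi\|\,\|Q\psi\|+\|vQ\psi\|\big)\le C\|O_R\|\big(\langle\mathcal D\rangle^{1/2}+\langle\mathcal D\rangle\big).\tag{S10}
$$

The interaction energy is initially zero, and the one-body part of Eq. (3) is bounded by a constant times the particle number. Energy conservation therefore bounds the lattice average of $\langle\mathcal D\rangle$ by $C/U$ at all times. By Jensen's inequality, the lattice average of $\langle\mathcal D\rangle^{1/2}$ is at most $CU^{-1/2}$.

Duhamel's formula expresses the difference from the hard-core dynamics as

$$
i\int_0^t\Big\langle\psi(t')\Big|\Big[\sum v,\ O_{\tilde H}(t-t')\Big]\Big|\psi(t')\Big\rangle\,dt'.
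$$

At most $C(1+R)^d$ bonds overlap $O_R$. Inserting Eq. (S10) and averaging over translations yields the bound $C(1+t)^{d+2}U^{-1/2}$. ∎

## References

[1] B. Yang *et al.*, Nature **587**, 392 (2020).

[2] J. Osborne, I. P. McCulloch, B. Yang, P. Hauke, and J. C. Halimeh, arXiv:2211.01380.

[3] S. Orlando, G.-X. Su, B. Yang, and J. C. Halimeh, arXiv:2601.04345.

[4] P. Majcen, J. J. Osborne, P. Hauke, B. Yang, S. Montangero, and J. C. Halimeh, arXiv:2602.04948.

[5] S. Karch *et al.*, arXiv:2604.24744.

[6] N. S. Srivatsa, J. J. Osborne, D. Banerjee, and J. C. Halimeh, arXiv:2504.17000.

[7] F. M. Surace, P. Fromholz, N. Darkwah Oppong, M. Dalmonte, and M. Aidelsburger, PRX Quantum **4**, 020330 (2023).

[8] E. Zohar, J. I. Cirac, and B. Reznik, Phys. Rev. A **88**, 023617 (2013).

[9] D. Banerjee *et al.*, Phys. Rev. Lett. **110**, 125303 (2013).

[10] R. Joshi *et al.*, arXiv:2604.07436.

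[11] R. Brower, S. Chandrasekharan, and U.-J. Wiese, Phys. Rev. D **60**, 094502 (1999).

[12] E. Zohar and J. I. Cirac, Phys. Rev. B **98**, 075119 (2018).

[13] G. Cataldi, G. Magnifico, P. Silvi, and S. Montangero, Phys. Rev. Research **6**, 033057 (2024).

[14] N. Crampé and A. Trombettoni, arXiv:1210.7143.

[15] J. C. Halimeh, H. Lang, J. Mildenberger, Z. Jiang, and P. Hauke, PRX Quantum **2**, 040311 (2021).

[16] D. Abanin, W. De Roeck, W. W. Ho, and F. Huveneers, Commun. Math. Phys. **354**, 809 (2017).

[17] T. Cubitt, A. Montanaro, and S. Piddock, arXiv:1701.05182.

[18] S. Bravyi, D. P. DiVincenzo, D. Loss, and B. M. Terhal, Phys. Rev. Lett. **101**, 070503 (2008).

[19] D. Harley and M. Christandl, arXiv:2605.11285.

[20] J. Kogut and L. Susskind, Phys. Rev. D **11**, 395 (1975).

[21] C. de Boor and G. H. Golub, Linear Algebra Appl. **21**, 245 (1978).

[22] M. Levin and X.-G. Wen, Phys. Rev. B **67**, 245316 (2003).

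[23] B. Nachtergaele, R. Sims, and A. Young, J. Math. Phys. **60**, 061101 (2019).

[24] E. Zohar and M. Burrello, Phys. Rev. D **91**, 054506 (2015).
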